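\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.82]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\out}{\mathrm{out}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\emph{\underline{#1}}:}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{result}{Main result}
\numberwithin{equation}{section}

\begin{document}

\title{Stability of fast solitary waves in Fermi-Pasta-Ulam-Tsingou chains\\ via the collision map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herrmann and Matthies proved that fast solitary waves in FPUT chains with singular repulsion are nonlinearly stable. Their argument combines a two-scale analysis of an advance-delay eigenvalue problem with the stability theories of Friesecke--Pego and Mizumachi. We give a short proof that needs none of these ingredients and applies to a larger class of potentials.

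The idea is to observe the chain once per collision. In suitable coordinates, the resulting return map is $C^1$-close to a map that keeps the velocity of the one fast particle and shifts all other data by one site. This estimate yields the existence and local uniqueness of the waves, the absence of unstable eigenvalues, and asymptotic stability in exponentially weighted spaces. One energy inequality then extends the stability to the energy space.
\end{abstract}

\noindent Keywords: \emph{lattice solitary waves, hard-sphere limit, return map, orbital stability}\\
MSC (2020): 37K60, 37K40, 70H14

{\footnotesize\tableofcontents}

\section{Introduction}

A solitary wave in a Fermi-Pasta-Ulam-Tsingou (FPUT) chain \cite{FPU55} transports energy without changing its shape, and it is natural to ask whether it survives small perturbations. Two features make this question difficult: the lattice has no continuous shift symmetry, and the wave profile solves an equation with advance and delay terms. Herrmann and Matthies \cite{HM19} gave a positive answer for very fast waves. The purpose of this paper is to prove their stability theorem by elementary means.

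With distances $r_j$, velocities $v_j$, and interaction potential $\Phi$, the state $u=(r_j,v_j)_{j\in\Z}$ of the chain evolves by
\begin{equation}\label{FPU}
\dot r_j=v_{j+1}-v_j\,,\qquad \dot v_j=\Phi'(r_j)-\Phi'(r_{j-1})\,.
\end{equation}
The energy $H(u)=\sum_j\calE(u_j)$ with $\calE(r,v)=\frac12v^2+\Phi(r)$ is conserved. A \emph{solitary wave} with speed $\om$ is a solution
\[
u_j(t)=U(j-\om t)\,,\qquad U(x)=\big(R(x+\tfrac12),\,V(x)\big)\,,
\]
whose profiles $R>-1$ and $V$ are $C^1$ and vanish at $\pm\infty$. If $\chi$ is the indicator function of $[-\frac12,\frac12]$, one integration turns \eqref{FPU} into
\begin{equation}\label{TW}
\om V=-\chi*\Phi'(R)\,,\qquad \om R=-\chi*V\,.
\end{equation}

A general existence theorem for such waves is due to Friesecke and Wattis \cite{FW94}. Friesecke and Pego \cite{FP99,FP02,FP04a,FP04b} reduced nonlinear stability to a spectral condition and verified this condition near the speed of sound. Mizumachi \cite{Miz09} extended their theory to perturbations of finite energy, and the integrable Toda chain is treated in \cite{MP08}. For singular potentials, fast waves approach the motion of hard spheres. This limit is studied in \cite{FM02,Tre04,HM15,HM17}, and for long-range forces in \cite{HMM26}. To our knowledge, \cite{HM19} contains the only earlier proof of stability in this regime.

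\subsection{Setting and main results}

\begin{assumption}[potential]\label{Ass}
The function $\Phi\in C^2(-1,\infty)$ is convex, $\Phi''$ is locally Lipschitz, and
\[
\Phi(0)=\Phi'(0)=0<\Phi''(0)\,,\qquad \lim_{r\to-1}\Phi(r)=\infty\,,\qquad \limsup_{r\to-1}\frac{\Phi(r)\Phi''(r)}{\Phi'(r)^2}<\infty\,.
\]
\end{assumption}

The potentials in \cite{HM19} are convex and $C^3$ on $(-1,0]$ and satisfy $\Phi''(r)=(1+r)^{-m-2}\big(1+O((1+r)^k)\big)$ with $m,k>1$ and $m\neq k$. For these, the last quotient tends to $(m+1)/m$. Assumption~\ref{Ass} therefore holds after the quadratic continuation to $r>0$ used there, or after any smooth convex one. It holds in fact for all $m,k>0$, so we also settle the cases $m\le1$ and $k\le1$ that were left open in \cite[\S1.2]{HM19}.

We fix an arbitrary weight parameter $a>0$. The threshold in ``sufficiently large speed'' depends on $\Phi$ and $a$. We write $\|\cdot\|$ for the $\ell^2$-norm and $R_\infty(x):=\min\{0,|x|-1\}$ for the hard-sphere profile.

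\begin{result}[family of fast waves]\label{MR1}
For each sufficiently large $\om$ there is a solitary wave $(R_\om,V_\om)$ with speed $\om$ and the following properties.
\begin{enumerate}
\item \step{Shape} Both profiles are even, $-1<R_\om\le0\le V_\om$, and $\|R_\om-R_\infty\|_\infty\to0$ as $\om\to\infty$.
\item \step{Local uniqueness} Every solitary wave with speed $\om$ and $\|R-R_\infty\|_\infty\le e^{-2a}/50$ is a translate of $(R_\om,V_\om)$.
\item \step{Smoothness and decay} The map $\om\mapsto e^{2a|x|}(R_\om,V_\om)\in H^1(\R)^2$ is of class $C^1$.
\end{enumerate}
\end{result}

The waves in \cite[\S2.6]{HM19} are even and their distance profiles converge uniformly to $R_\infty$. By local uniqueness they are the waves above, and the next two statements contain Main results 2 and 3 of \cite{HM19}.

\begin{result}[stability in the sense of Friesecke and Pego]\label{MR2}
For each sufficiently large $\om_0$ there are $\eta_0,b_0,C_0>0$ with the following property. Let $u$ solve \eqref{FPU} with
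\[
\|u(0)-U_{\om_0}(\cdot-\tau_0)\|\le\sqrt\eta\,,\qquad \big\|e^{a(\cdot-\tau_0)}\big(u(0)-U_{\om_0}(\cdot-\tau_0)\big)\big\|\le\eta
\]
for some $\tau_0\in\R$ and $0<\eta<\eta_0$. Then there is a unique pair $(\om_\infty,\tau_\infty)$ such that
\[
|\om_\infty-\om_0|+|\tau_\infty-\tau_0|+\|U_{\om_\infty}-U_{\om_0}\|_{L^2}\le C_0\eta
\]
and such that, for all $t\ge0$,
\begin{align*}
\|u(t)-U_{\om_\infty}(\cdot-\om_\infty t-\tau_\infty)\|&\le C_0\sqrt\eta\,,\\
\big\|e^{a(\cdot-\om_\infty t-\tau_\infty)}\big(u(t)-U_{\om_\infty}(\cdot-\om_\infty t-\tau_\infty)\big)\big\|&\le C_0\eta\,e^{-b_0t}\,.
\end{align*}
\end{result}

\begin{result}[stability in the sense of Mizumachi]\label{MR3}
For each sufficiently large $\om_0$ there are $\mu_0,C_0>0$ with the following property. Let $u$ solve \eqref{FPU} with $\|u(0)-U_{\om_0}(\cdot-\tau_0)\|\le\mu\le\mu_0$ for some $\tau_0\in\R$. Then there are $C^1$-functions $\om(t)$ and $\tau(t)$ such that
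\[
\sup_{t\in\R}\Big(\|u(t)-U_{\om(t)}(\cdot-\tau(t))\|+|\om(t)-\om_0|+|\dot\tau(t)-\om_0|\Big)\le C_0\mu\,.
\]
As $t\to\infty$, both $\om(t)$ and $\dot\tau(t)$ converge to the same limit $\om_\infty$, and with $\sigma:=\om_0/2\in(1,\om_\infty)$ we have
\[
\|u(t)-U_{\om_\infty}(\cdot-\tau(t))\|_{\ell^2(j\ge\sigma t)}\to0\,.
\]
\end{result}

The spectral theorem of \cite[\S3.6]{HM19} is recovered in Theorem~\ref{ThmSpec}, although our nonlinear results do not rely on it. The refined asymptotic formulas for the profiles and their derivatives in \cite[\S2]{HM19}, which are the main tool there, are neither needed nor reproved.

\subsection{Discussion and proof strategy}

The proof in \cite{HM19} works in the comoving frame. It resolves the thin layer in which two particles collide, builds approximate profiles from a rescaled ODE, and matches the asymptotics of a hypothetical eigenfunction across several intervals. Nonlinear stability is then imported from \cite{FP02,FP04a,Miz09}. We work instead with the initial value problem, in three steps.
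\begin{enumerate}
\item The return map from one collision to the next is $C^1$-close to a shift (\S\ref{SecColl}, \S\ref{SecLin}). Two almost conserved quantities carry the linearized flow through the collision, so the layer never has to be resolved.
\item Waves are fixed points of this map. The contraction principle solves all but three of the fixed point equations, and conservation of length, momentum, and energy gives the remaining three (\S\ref{SecEx}).
\item The shift contracts the norm with weight $e^{aj}$, which gives exponential stability. It also carries energy away from the wave, which gives stability in $\ell^2$ (\S\ref{SecStab}).
\end{enumerate}
No result from the literature is used beyond basic analysis and ODE theory, but several ideas have predecessors. Lattice waves are viewed as periodic orbits modulo a shift in \cite{FP04a,CKVX17}. The reduction to a two-body problem underlies \cite{HM15,HM19} and the binary collision approximation in physics \cite{RL04}. In finite dimensions, the smooth convergence of flows with steep potentials to billiards is proved in \cite{RRT07}. Our two almost conserved quantities play the role of the translation and scaling solutions of the linearized shape ODE in \cite{HM19}, and the quotient $\Phi/\Phi'$ in their definition is a classical device in the study of period functions \cite{CW86}. The exponential weights come from \cite{PW94,FP02}. The energy inequality in \S\ref{SecMono} is a discrete-time version of the monotonicity formulas in \cite{MM05,Miz09}.

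\section{Collision map and family of fast waves}

\subsection{Heuristic picture and notation}

We describe a state $u$ with $r_0=-\frac12$ by the coordinates
\begin{equation}\label{coord}
p:=v_0\,,\qquad
z_j:=\begin{cases}u_j&\text{for }j\le-2\,,\\ u_{-1}+(\frac12,0)&\text{for }j=-1\,,\\ u_{j+1}&\text{for }j\ge0\,.\end{cases}
\end{equation}
Thus $p$ is the velocity of particle $0$, and $z$ is the chain from which this particle has been removed. We consider
\[
\calD:=\big\{(p,z)\,:\,p>p_*,\ z\in\ell^2,\ \|z\|_\infty<\tfrac1{10}\big\}
\]
with a large constant $p_*$. Let $u(t)$ be the solution with these data and $T=T(p,z)$ the first positive time at which $r_1=-\frac12$. The \emph{collision map} is
\[
\Pi(p,z)=(\hat p,\hat z):=\text{coordinates of }\big(u_{j+1}(T)\big)_{j\in\Z}\,.
\]
For hard spheres, particle $0$ hits particle $1$ and the two exchange their velocities, while the others hardly move in the short time $T\approx1/p$. We therefore expect $\Pi(p,z)\approx(p,\calS z)$, where $(\calS z)_j:=z_{j+1}$. The defect $F:=\hat z-\calS z$ has the entries
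\begin{equation}\label{defF}
F_{-2}=u_{-1}(T)-u_{-1}(0)-(\tfrac12,0)\,,\qquad F_{-1}=u_0(T)-u_1(0)+(\tfrac12,0)\,,
\end{equation}
and its other entries are the differences $u_i(T)-u_i(0)$ with $|i|\ge2$. Moreover, $\hat p=v_1(T)$.

\paragraph{Splitting of the equations.}
Let $u^\out$ consist of the $r_j$ with $|j|\ge2$ and the $v_j$ with $j\ne0,1$. The equations for $u^\out$ involve only $u^\out$ and $r_{\pm1}$. With $r:=r_0$ and $g:=\Phi'(r_1)+\Phi'(r_{-1})$, the other equations read
\begin{gather}
\ddot r=-2\Phi'(r)+g\,,\qquad \tfrac{\mathrm d}{\mathrm dt}(v_0+v_1)=\Phi'(r_1)-\Phi'(r_{-1})\,,\label{inner1}\\
\tfrac{\mathrm d}{\mathrm dt}\big(r_1+\tfrac12r\big)=v_2-\tfrac12(v_0+v_1)\,,\qquad
\tfrac{\mathrm d}{\mathrm dt}\big(r_{-1}+\tfrac12r\big)=\tfrac12(v_0+v_1)-v_{-1}\,.\label{inner2}
\end{gather}

\paragraph{Weights and constants.}
A \emph{weight} is a sequence $w$ with $w_0=1$ and $e^{-2a}\le w_{j+1}/w_j\le e^{2a}$, and $\|z\|_w:=\|wz\|$. We abbreviate
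\[
\|z\|_+:=\|e^{aj}z_j\|\,,\qquad \|z\|_*:=\|e^{2a|j|}z_j\|\,,\qquad |z|_y:=\|e^{-a|j-y|}z_j\|\quad(y\in\R)\,,
\]
and denote the first two spaces by $\ell^2_+$ and $\ell^2_*$. Note that $\|z\|_w\le\|z\|_*$ for every weight, and that $|z|_0\le\min\{\|z\|,\|z\|_+\}$. The positive constants $c$, $C$ and those in $O(\cdot)$ depend only on $\Phi$ and $a$. The symbol $o(\cdot)$ refers to $p\to\infty$ and is uniform in all other data, including the weight.

\subsection{A single collision}\label{SecColl}

We set $t_*:=6/(5p)$, $\xi_\infty(s):=-1+|s-\frac12|$, and $e:=\dot r^2+4\Phi(r)$. Convexity gives the inequality
\begin{equation}\label{convex}
\Phi(r)\le\Phi(r+\gamma)-\gamma\Phi'(r)\le C_\gamma-\gamma\Phi'(r)\qquad\text{for }-1<r\le1\,,\ 0<\gamma<1\,.
\end{equation}

\begin{lemma}[hard-sphere limit]\label{LemColl}
Let $(p,z)\in\calD$, $0\le t\le t_*$, and $s=pt$. Then $e=p^2+O(p)$, the outer components change by $O(1/p)$, and
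\begin{equation}\label{limit}
r_0=\xi_\infty(s)+o(1)\,,\quad r_1=r_1(0)-(s-\tfrac12)_++o(1)\,,\quad r_{-1}=r_{-1}(0)+\min\{s,\tfrac12\}+o(1)\,.
\end{equation}
The time $T<t_*$ is well defined and satisfies
\begin{equation}\label{swap}
pT=1+r_1(0)+o(1)\,,\qquad v_0(T)=v_1(0)+O(1/p)\,,\qquad v_1(T)=p+O(1/p)\,.
\end{equation}
If $\|z\|_w\le1$, then $\|u^\out\|_w+\|\dot u^\out\|_w\le C$ on $[0,t_*]$ and $\|F\|_w=o(1)$.
\end{lemma}

\begin{proof}
\step{A priori bounds} In all springs $j\ne0$ we replace $\Phi'$ by a bounded Lipschitz function that agrees with it on $[-\frac9{10},1]$. This is harmless, since the conclusions show that these springs never leave that interval. Now $g=O(1)$, and both $v_0+v_1$ and the outer components change by $O(1/p)$. From $\dot e=2\dot rg=O(\sqrt e)$ and $\dot r(0)=-p+O(1)$ we get
\begin{equation}\label{energy}
e(t)=\dot r(0)^2+O(1)=p^2+O(p)\,.
\end{equation}
In particular, $|\dot r|\le p+C$ and $-1<r\le1$.

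\step{The colliding spring} The function $\xi(s):=r(s/p)$ satisfies $|\xi'|\le1+o(1)$ and
\[
p^2\xi''=-2\Phi'(\xi)+g\ge-C\,.
\]
Any sequence of data with $p\to\infty$ thus has a subsequence along which $\xi$ converges uniformly to a convex function $\bar\xi\ge-1$, and $\xi'\to\bar\xi'$ almost everywhere. By \eqref{convex} and the differential equation,
\[
\int_0^{6/5}\Phi(\xi)\dd s\le C_\gamma+C\gamma p^2\,.
\]
Since $\gamma$ is arbitrary, this integral is $o(p^2)$, and \eqref{energy} gives $|\bar\xi'|=1$ almost everywhere. On compact intervals where $\bar\xi>-1$ we have $\xi''\to0$. Hence $\bar\xi$ keeps its initial slope $-1$ until it reaches $-1$ at $s=\frac12$. Afterwards, convexity and $\bar\xi\ge-1$ force the slope $+1$. So $\bar\xi=\xi_\infty$ for every subsequence, which proves the first formula in \eqref{limit}. The other two follow by integrating \eqref{inner2}, where $v_0+v_1=p+O(1)$.

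\step{Return time} For $\frac34\le s\le\frac65$ the term $\Phi(r)$ is bounded, so \eqref{energy} and \eqref{limit} imply $\dot r=-\dot r(0)+O(1/p)$. As $v_0+v_1$ is constant up to $O(1/p)$, the velocities $v_0$ and $v_1$ have been exchanged up to $O(1/p)$. In particular, $\dot r_1=-p+O(1)$ for these $s$. By \eqref{limit}, $r_1$ therefore crosses $-\frac12$ exactly once in $[0,t_*]$, the crossing is transversal, and \eqref{swap} holds.

\step{Weighted bounds} We have $\|\dot u^\out\|_w\le C\|u^\out\|_w+C$, so Gronwall's inequality bounds both norms. The estimate for $F$ follows from this, \eqref{defF}, \eqref{limit}, and \eqref{swap}.
\end{proof}

The vector field in \eqref{FPU} is $C^1$ on the open set $\{\inf_jr_j>-1\}$ of both $\ell^2$ and $\ell^2_*$. By transversality, $T$ and $\Pi$ are $C^1$ in both settings.

\subsection{The linearized collision}\label{SecLin}

Let $\delta u$ solve the linearization of \eqref{FPU} along $u$, with $\delta r_0(0)=0$ and the other initial data given by $(\delta p,\delta z)$. The derivatives of $T$ and $\Pi$ in this direction are determined by
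\begin{equation}\label{derivative}
\delta r_1(T)+\dot r_1(T)\,\delta T=0\,,\qquad \delta\big(u(T)\big)=\delta u(T)+\dot u(T)\,\delta T\,.
\end{equation}
The linearized equation has bounded coefficients and couples only neighbors, so it is well posed for every weight. The next lemma is the heart of the paper.

\begin{lemma}[$C^1$-closeness to the shift]\label{LemLin}
Let $(p,z)\in\calD$, let $w$ be a weight, and suppose that $N:=|\delta p|/p+\|\delta z\|_w$ is finite. Then
\begin{equation}\label{fixedtime}
\|\delta u^\out(t)\|_w+\sum_{|j|\le1}|\delta r_j(t)|\le CN\qquad\text{for }0\le t\le t_*\,.
\end{equation}
If in addition $\|z\|_w\le1$, then
\begin{equation}\label{key}
|\delta\hat p-\delta p|+\|\delta\hat z-\calS\delta z\|_w+|\delta(pT)-\delta r_1(0)|=o(N)\,.
\end{equation}
\end{lemma}

\begin{proof}
\step{Slow variables} Let $M<\infty$ be the sum of $N$ and the supremum of the left-hand side of \eqref{fixedtime}. The springs $j\neq0$ have bounded stiffness. Hence $\delta v_0+\delta v_1$ and, in the norm $\|\cdot\|_w$, also $\delta u^\out$ change by $O(M/p)$. With $\rho:=\delta r_0$, linearizing \eqref{inner1} and \eqref{inner2} gives
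\begin{gather}
\ddot\rho=-2\Phi''(r)\rho+\delta g\,,\qquad \delta g=O(M)\,,\label{hill}\\
\delta r_{\pm1}(t)=\delta r_{\pm1}(0)-\tfrac12\rho(t)\mp\tfrac12t\,\delta p+O(M/p)\,.\label{neighbors}
\end{gather}

\step{Two almost conserved quantities} By \eqref{limit}, $r$ stays in $(-1,-\frac14]$. On this interval we define
\[
\Psi:=2\Phi/\Phi'\,,\qquad\text{so that}\qquad \Psi\Phi''=(2-\Psi')\Phi'\,.
\]
Assumption~\ref{Ass} ensures that $\Psi'=2-2\Phi\Phi''/\Phi'^2$ is bounded. Dividing \eqref{convex} by $\Phi$ shows that $\Psi(r)\to0$ as $r\to-1$. Set
\[
A:=\dot r\dot\rho-\ddot r\rho\,,\qquad B:=\dot r\rho-\Psi(r)\dot\rho\,.
\]
From \eqref{inner1} and \eqref{hill} we compute
\begin{gather}
\dot A=\dot r\,\delta g-\dot g\rho\,,\qquad \dot B=(1-\Psi')A+(2-\Psi')g\rho-\Psi\,\delta g\,,\label{AB}\\
(e-\Psi g)\,\rho=\Psi A+\dot rB\,.\label{rho}
\end{gather}
The large coefficient $\Phi''(r)$ has disappeared. We have $\dot r,\dot g=O(p)$, and the initial values are
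\[
A(0)=\dot r(0)\dot\rho(0)=p\,\delta p+O(pN)\,,\qquad B(0)=\Psi(-\tfrac12)\,\delta p+O(N)\,.
\]
Integrating \eqref{AB} therefore yields
\begin{equation}\label{ABint}
A(t)=A(0)+O(M)\,,\qquad B(t)=\Big(\Psi(-\tfrac12)+pt-\int_0^{pt}\Psi'(\xi)\dd s\Big)\delta p+O(N+M/p)\,,
\end{equation}
where $\xi(s)=r(s/p)$ as before. Now \eqref{rho} and $e=p^2+O(p)$ give $\rho=O(N+M/p^2)$. Together with \eqref{neighbors} this implies $M\le CN+CM/p$, and \eqref{fixedtime} follows for large $p$.

\step{Distances at time $T$} By \eqref{limit}, dominated convergence, and $\Psi(-1)=0$,
\[
\int_0^{pT}\Psi'(\xi)\dd s=\int_0^{pT}\Psi'(\xi_\infty)\dd s+o(1)=\Psi(-\tfrac12)+\Psi(r(T))+o(1)\,.
\]
Hence $B(T)=\big(pT-\Psi(r(T))\big)\delta p+o(pN)$. We insert this, $A(T)=p\,\delta p+O(pN)$, and $\dot r(T)=p+O(1)$ into \eqref{rho}. The terms containing $\Psi(r(T))$ cancel, and with \eqref{neighbors} we obtain
\begin{equation}\label{posT}
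\rho(T)=T\delta p+o(N)\,,\quad \delta r_1(T)=\delta r_1(0)-T\delta p+o(N)\,,\quad \delta r_{-1}(T)=\delta r_{-1}(0)+o(N)\,.
\end{equation}

\step{Velocities at time $T$} Since $\ddot r(T)=O(1)$, the first formula in \eqref{ABint} says that $\dot r(T)\dot\rho(T)=\dot r(0)\dot\rho(0)+O(N)$. Here $\dot r(T)=-\dot r(0)+O(1/p)$ and $\dot\rho(0)=O(pN)$, so $\dot\rho(T)=-\dot\rho(0)+O(N/p)$. As $\delta v_0+\delta v_1$ changes only by $O(N/p)$, we find
\begin{equation}\label{velT}
\delta v_0(T)=\delta v_1(0)+O(N/p)\,,\qquad \delta v_1(T)=\delta p+O(N/p)\,.
\end{equation}

\step{Variation of the return time} By Lemma~\ref{LemColl}, $\dot u(T)$ is bounded in $\|\cdot\|_w$ except for the two entries $\dot r_0(T)=p+O(1)$ and $\dot r_1(T)=-p+O(1)$. Thus \eqref{derivative} and \eqref{posT} give
\[
p\,\delta T=\delta r_1(0)-T\delta p+o(N)\,,\qquad \delta\big(r_0(T)\big)=\rho(T)+p\,\delta T+O(N/p)=\delta r_1(0)+o(N)\,.
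\]
The first formula is the claim about $\delta(pT)$. For the components other than $r_0$ and $r_1$, the correction $\dot u(T)\delta T$ is $O(N/p)$. In view of \eqref{defF}, \eqref{posT}, \eqref{velT}, and the slow change of $\delta u^\out$, this proves \eqref{key}.
\end{proof}

\subsection{Existence and uniqueness}\label{SecEx}

\begin{theorem}[curve of fixed points]\label{ThmFix}
For each large $p$ there is exactly one $Z(p)$ with $\|Z(p)\|_*\le\frac1{20}$ and $\Pi(p,Z(p))=(p,Z(p))$. The map $p\mapsto Z(p)\in\ell^2_*$ is $C^1$. The speed $\Omega(p):=1/T(p,Z(p))$ and the energy $h(p)$ of this state satisfy
\[
\|Z\|_*+p\|Z'\|_*=o(1)\,,\qquad \Omega'=1+o(1)\,,\qquad h'=p+o(1)\,.
\]
\end{theorem}

\begin{proof}
\step{All sites but one} We first solve $\hat z_j=z_j$, that is $z_j-z_{j+1}=F_j(p,z)$, for $j\ne-1$ only. In $\ell^2_*$ this system is equivalent to $z=\calK F(p,z)$, where
\[
(\calK F)_j:=\sum_{i\ge j}F_i\quad\text{for }j\ge0\,,\qquad (\calK F)_j:=-\sum_{i<j}F_i\quad\text{for }j<0\,.
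\]
The operator $\calK$ is bounded on $\ell^2_*$ by Young's inequality. On the ball $\|z\|_*\le\frac1{20}$, Lemmas~\ref{LemColl} and~\ref{LemLin} show that $F$, $\partial_zF$, and $p\,\partial_pF$ are $o(1)$. The contraction principle and the implicit function theorem provide a unique solution $Z(p)$, its regularity, and the estimates for $Z$ and $Z'$.

\step{The last site} The solution is summable, so $\sum_jr_j$, $\sum_jv_j$, and $H$ are conserved. The first law shows that $\hat z_{-1}$ and $z_{-1}$ have the same distance component. If $\hat v$ and $v$ are their velocity components, the other two laws reduce to
\[
\hat p+\hat v=p+v\,,\qquad \hat p^2+\hat v^2=p^2+v^2\,.
\]
Hence $\{\hat p,\hat v\}=\{p,v\}$. Since $\hat p$ is large and $v$ is not, $\hat p=p$ and $\hat v=v$.

\step{Speed and energy} Along the curve, \eqref{swap} and \eqref{key} give $pT=1+o(1)$ and $(pT)'=o(1/p)$. Differentiating $\Omega=p/(pT)$ yields $\Omega'=1+o(1)$. Finally, $h'(p)=p+O(\|Z'\|)$.
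\end{proof}

\begin{proof}[Proof of Main result~\ref{MR1}]
\step{Existence} Each large $\om$ equals $\Omega(p)$ for exactly one large $p$. The solution with data $(p,Z(p))$ satisfies $u_{j+1}(t+1/\om)=u_j(t)$. It is therefore a solitary wave with profiles
\[
\tilde R(x):=r_0\big((\tfrac12-x)/\om\big)\,,\qquad \tilde V(x):=v_0(-x/\om)\,,
\]
and Lemma~\ref{LemColl} gives exponential decay and $\|\tilde R-R_\infty\|_\infty=o(1)$. Since $\Phi'(r)\le Cr_+$ for $r\le1$, \eqref{TW} implies $0\le\sup\tilde R\le C\om^{-2}\sup\tilde R$. Hence $\tilde R\le0$, and then $\tilde V\ge0$.

\step{Uniqueness} Let $(R,V)$ have speed $\om$ and $\|R-R_\infty\|_\infty\le\kappa:=e^{-2a}/50$. For $|x|\ge\frac14$ we have $|\Phi'(R)|\le C|R|$. Induction in \eqref{TW} gives, for integers $n\ge0$,
\[
\sup_{|x|\ge n+1/4}|R|\le(C\om^{-2})^n\,,\qquad \sup_{|x|\ge n+3/4}|V|\le C\om^{-1}(C\om^{-2})^n\,.
\]
Let $x_0$ be the largest number with $R(x_0+\frac12)=-\frac12$, so that $|x_0|\le\kappa$. The coordinates $(p,z)$ of $U(\cdot+x_0)$ then satisfy $\|z\|_*\le2\kappa e^{2a}+O(1/\om)<\frac1{20}$.

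Next, $\Phi'(R)$ is negative on $[-\frac14,\frac14]$ and bounded elsewhere. By \eqref{TW} we thus have $V\le V(x_0)+C/\om=p+C/\om$ on $\R$, and $\om|R(0)|\le\sup V$. So $p\ge\om/2$ is large. By the choice of $x_0$, the state $(p,z)$ is a fixed point of $\Pi$ with $T=1/\om$. Theorem~\ref{ThmFix} gives $z=Z(p)$ and $\Omega(p)=\om$, so $(R,V)$ is a translate of $(\tilde R,\tilde V)$.

\step{Evenness} The reflected profiles $(\tilde R,\tilde V)(-x)$ also solve \eqref{TW}, so they are a translate of $(\tilde R,\tilde V)$. Consequently,
\[
(R_\om,V_\om):=(\tilde R,\tilde V)(\cdot-x_\om)
\]
is even for some $x_\om$, namely $x_\om=-\int x\tilde R\dd x\big/\int\tilde R\dd x$. From $\tilde R(-2x_\om)=\tilde R(0)=-1+o(1)$ we infer $x_\om=o(1)$.

\step{Smoothness} Both $u$ and $\dot u$ are $C^1$-functions of $(t,p)$ with values in $\ell^2_*$. Hence $x_\om$ is $C^1$ in $\om$, and
\begin{equation}\label{smooth}
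(\om,x)\mapsto U_\om(\cdot+x)\in\ell^2_*\quad\text{and its $x$-derivative are of class $C^1$}\,.
\end{equation}
Integration over $x\in[0,1]$ gives the third assertion.
\end{proof}

\section{Linear and nonlinear orbital stability}\label{SecStab}

From now on we measure the deviation from the fixed points by
\[
\zeta:=z-Z(p)\,,\qquad \hat\zeta:=\hat z-Z(\hat p)\,.
\]

\subsection{Contraction and point spectrum}

\begin{lemma}[one step]\label{LemStep}
Let $p$ be large, $\|\zeta\|\le\frac1{40}$, and $w$ a weight with $\|\zeta\|_w\le\frac12$. Then
\[
|\hat p-p|+\|\hat\zeta-\calS\zeta\|_w\le o(1)\|\zeta\|_w\,,\qquad |T-1/\Omega(p)|\le C\|\zeta\|_w/p\,.
\]
\end{lemma}

\begin{proof}
Integrate \eqref{key} with $\delta p=0$ along the segment from $Z(p)$ to $z$, and use $\|Z(\hat p)-Z(p)\|_w\le o(1)|\hat p-p|$.
\end{proof}

Since $\|\calS\zeta\|_+=e^{-a}\|\zeta\|_+$, each collision contracts $\|\zeta\|_+$. The linear version of this fact excludes unstable eigenvalues. We write $\nabla f(x):=f(x+\frac12)-f(x-\frac12)$.

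\begin{theorem}[no unstable eigenfunctions]\label{ThmSpec}
Let $0<b<a$, and let $\om$ be sufficiently large depending on $b$. Suppose that $(S,W)\ne0$ satisfies $e^{ax}(S,W)\in H^1(\R)^2$ and
\[
\lambda S=S'+\om^{-1}\nabla W\,,\qquad \lambda W=W'+\om^{-1}\nabla\big(\Phi''(R_\om)S\big)
\]
with $\operatorname{Re}\lambda\ge-b$ and $|\operatorname{Im}\lambda|\le\pi$. Then $\lambda=0$ and $(S,W)$ is a multiple of $(R_\om',V_\om')$.
\end{theorem}

\begin{proof}
Let $\om=\Omega(p)$ and let $u$ be the wave with data $(p,Z(p))$. The linearized flow along $u$ defines the operator $\calM:\delta u(0)\mapsto(\delta u_{j+1}(1/\om))_j$ on $\ell^2_+$. The vectors $m_1:=\dot u(0)$ and $m_2:=\partial_pu(0)$ span a Jordan block, because
\[
\calM m_1=m_1\,,\qquad \calM m_2=m_2+\Omega'\Omega^{-2}m_1\,,\qquad \Omega'\ne0\,.
\]
Each class modulo this block has a unique representative with $\delta r_0=\delta p=0$. On these representatives $\calM$ acts as $\delta z\mapsto\delta\hat z-Z'(p)\,\delta\hat p$. By \eqref{key}, this map has norm at most $e^{-a}+o(1)<e^{-b}$. So the only eigenvectors of $\calM$ whose eigenvalue has modulus at least $e^{-b}$ are the multiples of $m_1$. On the other hand,
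\[
\delta u_j(t):=e^{\lambda\om t}\big(S(j+x_\om+\tfrac12-\om t),\,W(j+x_\om-\om t)\big)
\]
is a nonzero solution of the linearized equation in $\ell^2_+$ with $\calM\delta u(0)=e^\lambda\delta u(0)$. Hence $e^\lambda=1$ and $\delta u$ is a multiple of $\dot u$.
\end{proof}

\subsection{Monotonicity of the energy}\label{SecMono}

With $\psi(x):=1/(1+e^{-2ax})$, the energy of the deviation to the right of $y\in\R$ is
\[
\calV_y(\zeta):=\sum_j\psi(j-y)\,\calE(\zeta_j)\,.
\]
We use that $\psi'(x)$ is comparable to $e^{-2a|x|}$, and that $\calE(\zeta_j)$ is comparable to $|\zeta_j|^2$ for $|\zeta_j|\le\frac12$. A collision moves $\zeta$ one site to the left. If $y$ moves more slowly, $\calV_y$ should therefore decrease.

\begin{lemma}[energy inequality]\label{LemMono}
Let $p$ be large and $\|\zeta\|\le\frac1{40}$. Then, for all $y\in\R$,
\begin{equation}\label{mono}
\calV_{y-2/3}(\hat\zeta)+c|\zeta|_y^2\le\calV_y(\zeta)+o(1)|\zeta|_0^2\,.
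\end{equation}
\end{lemma}

\begin{proof}
\step{Reduction} It suffices to show that
\begin{equation}\label{balance}
\calV_{y-1}(\hat\zeta)-\calV_y(\zeta)=\sum_j\psi(j-y)\big(\calE(\hat\zeta_{j-1})-\calE(\zeta_j)\big)\le o(1)\big(|\zeta|_y^2+|\zeta|_0^2\big)\,.
\end{equation}
Indeed, \eqref{mono} follows by applying this at $y+\frac13$, because $\calV_y(\zeta)-\calV_{y+1/3}(\zeta)\ge c|\zeta|_y^2$. The terms $j=-1$ and $j=0$ in \eqref{balance} are $o(1)|\zeta|_0^2$ by Lemma~\ref{LemStep} with the weight $e^{-a|j|}$. Under \eqref{coord}, the other indices $j$ correspond to the lattice sites $i$ with $|i|\ge2$, and we write $\psi_i:=\psi(j-y)$.

\step{Comparison with the wave} Let $u$ and $\bar u$ be the solutions with data $(p,z)$ and $(p,Z(p))$, and put $d_i=(s_i,\nu_i):=u_i-\bar u_i$. Integrating \eqref{fixedtime} along the segment between the data gives
\begin{equation}\label{dbound}
|d^\out(t)|_y\le C|\zeta|_y\,,\qquad |d^\out(t)|_0+|s_{\pm1}(t)|\le C|\zeta|_0\qquad\text{for }0\le t\le t_*\,.
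\end{equation}
For $|i|\ge2$ we have $\zeta_j=d_i(0)$ and $\hat\zeta_{j-1}=d_i(T)+\beta_i$, where
\[
\beta_i:=\bar u_i(T)-\bar u_i(1/\Omega(p))+Z_{j-1}(p)-Z_{j-1}(\hat p)\,.
\]
Lemma~\ref{LemColl} gives $|\bar u_i|+|\dot{\bar u}_i|\le Ce^{-2a|i|}$, so Lemma~\ref{LemStep} and Theorem~\ref{ThmFix} yield $|\beta_i|\le o(1)e^{-2a|i|}|\zeta|_0$. Replacing $\hat\zeta_{j-1}$ by $d_i(T)$ thus changes the sum in \eqref{balance} only by $o(1)|\zeta|_0^2$.

\step{Local energy balance} With $f_i:=\Phi'(r_i)-\Phi'(\bar r_i)$ and $J_i:=\nu_{i+1}f_i$, the equations of motion imply
\[
\tfrac{\mathrm d}{\mathrm dt}\calE(d_i)=J_i-J_{i-1}+\big(\Phi'(s_i)-f_i\big)(\nu_{i+1}-\nu_i)\,.
\]
For $|i|\ge2$, the Lipschitz continuity of $\Phi''$ gives $|\Phi'(s_i)-f_i|\le C|\bar r_i||s_i|\le Ce^{-2a|i|}|s_i|$. We multiply by $\psi_i$ and sum by parts over $|i|\ge2$. The interior fluxes acquire the factor $|\psi_{i+1}-\psi_i|\le Ce^{-2a|i-y|}$, and the boundary fluxes are $J_1$ and $J_{-2}$. All terms involve only $d^\out$ and $s_1$, so \eqref{dbound} yields
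\[
\Big|\frac{\mathrm d}{\mathrm dt}\sum_{|i|\ge2}\psi_i\,\calE(d_i)\Big|\le C\big(|\zeta|_y^2+|\zeta|_0^2\big)\,.
\]
Integration over $[0,T]$, an interval of length $O(1/p)$, proves \eqref{balance}.
\end{proof}

\subsection{Iteration of the collision map}

\begin{theorem}[stability of the fixed points]\label{ThmIter}
There is $\mu_*>0$ such that for all large $p_1$ and all $\zeta^1=z^1-Z(p_1)$ with $\|\zeta^1\|\le\mu_*$, the iterates $(p_{n+1},z^{n+1})=\Pi(p_n,z^n)$ exist for every $n\ge1$. With $\zeta^n:=z^n-Z(p_n)$ they satisfy
\begin{equation}\label{uniform}
\sup_n\big(|p_n-p_1|^2+\|\zeta^n\|^2\big)+\sum_n|\zeta^n|_0^2\le C\|\zeta^1\|^2\,.
\end{equation}
Moreover, $p_n$ converges and $\calV_{-3n/5}(\zeta^n)\to0$. If also $\|\zeta^1\|_+\le\frac12$, then
\begin{equation}\label{expdecay}
\|\zeta^n\|_+\le e^{-a(n-1)/2}\|\zeta^1\|_+\,.
\end{equation}
\end{theorem}

\begin{proof}
\step{Uniform bounds} Suppose that $|p_k-p_1|\le1$ and $\|\zeta^k\|\le\frac1{40}$ for all $k\le n$. Then $\|\zeta^{n+1}\|\le\frac1{20}$ by Lemma~\ref{LemStep}. We use \eqref{mono} twice. Taking $y=0$ and noting $\calV_0\le\calV_{-2/3}$, we obtain
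\[
\calV_0(\zeta^{k+1})+\tfrac c2|\zeta^k|_0^2\le\calV_0(\zeta^k)\,,\qquad\text{hence}\qquad\sum_{k\le n}|\zeta^k|_0^2\le C\|\zeta^1\|^2\,.
\]
Letting $y\to-\infty$, we obtain
\begin{equation}\label{Hzeta}
H(\zeta^{k+1})\le H(\zeta^k)+|\zeta^k|_0^2\,,\qquad\text{hence}\qquad\|\zeta^{n+1}\|\le C\|\zeta^1\|\,.
\end{equation}
By \eqref{coord} and the decay of $Z$, the conserved energy of the solution equals
\begin{equation}\label{Htotal}
H(u)=h(p_k)+H(\zeta^k)+O(|\zeta^k|_0)\qquad\text{for }k\le n+1\,.
\end{equation}
Since $h'\ge1$, this gives $|p_{n+1}-p_1|\le C\|\zeta^1\|$. For small $\mu_*$ the induction closes, and \eqref{uniform} follows.

\step{Convergence} The sequence $H(\zeta^n)\ge0$ converges by \eqref{Hzeta} and the summability of $|\zeta^n|_0^2$. So \eqref{Htotal} shows that $p_n$ converges. Next, iterating \eqref{mono} from step $k$ to step $n$ gives
\[
\calV_{y-2(n-k)/3}(\zeta^n)\le\calV_y(\zeta^k)+\sum_{l\ge k}|\zeta^l|_0^2\,.
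\]
The right-hand side is arbitrarily small if we choose first $k$ and then $y$ large. For large $n$, the left-hand side dominates $\calV_{-3n/5}(\zeta^n)$, because $\frac23>\frac35$. Finally, \eqref{expdecay} follows from Lemma~\ref{LemStep}, since $e^{-a}+o(1)\le e^{-a/2}$.
\end{proof}

Note that $\mu_*$ and $C$ do not depend on the speed. For perturbations applied at a moment when $r_0=-\frac12$, the basin of stability therefore does not shrink as $\om\to\infty$.

\subsection{Return to continuous time and conclusion}

It remains to interpolate between the collisions. We fix a large $\om_0$, allow constants $C_0$ to depend on it, and assume that $\zeta^0:=u(0)-U_{\om_0}(\cdot-\tau_0)$ is small in $\ell^2$.

Solutions with energy at most $H(U_{\om_0})+1$ are global, and their distances remain in a fixed compact subset of $(-1,\infty)$. By Gronwall's inequality, any two of them satisfy
\begin{equation}\label{gronwall}
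\|u(t)-\tilde u(t)\|_w\le C_0\|u(t')-\tilde u(t')\|_w\qquad\text{for }|t-t'|\le1\text{ and every weight }w\,.
\end{equation}

Recall that $U_\om(\cdot+x_\om)$ is the fixed point with speed $\om$. After a lattice shift we may assume $-1<\tau_0+x_{\om_0}\le0$. The unperturbed wave then crosses $r_1=-\frac12$ transversally at the time $\bar t:=(1-x_{\om_0}-\tau_0)/\om_0\in[1/\om_0,2/\om_0)$. By \eqref{gronwall}, we have $r_1(t_1)=-\frac12$ for $u$ at some time $t_1$ with $|t_1-\bar t|\le C_0|\zeta^0|_0$. The coordinates $(p_1,z^1)$ of $(u_{j+1}(t_1))_j$ satisfy
\[
|\Omega(p_1)-\om_0|\le C_0|\zeta^0|_0\,,\qquad \|\zeta^1\|\le C_0\|\zeta^0\|\,,\qquad \|\zeta^1\|_+\le C_0\|\zeta^0\|_+\,,
\]
so Theorem~\ref{ThmIter} applies. We set $t_0:=0$ and, for $n\ge1$,
\[
t_{n+1}:=t_n+T(p_n,z^n)\,,\qquad \om_n:=\Omega(p_n)\,,\qquad \tau_n:=n-x_{\om_n}\,.
\]
For $n\ge0$ let $L_n(t):=\tau_n+\om_n(t-t_n)$. The intervals $I_n:=[t_n,t_{n+1}]$ have lengths between $1/(2\om_0)$ and $3/\om_0$, and $L_n(t)-n$ is bounded on $I_n$, uniformly in $n$. Up to relabeling and one zero entry, $\zeta^n$ equals $u(t_n)-U_{\om_n}(\cdot-\tau_n)$. Hence \eqref{gronwall}, Lemma~\ref{LemStep}, and the above bounds for the first step give, for all $n\ge0$ and $t\in I_n$,
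\begin{align}
\big\|u_{\cdot+n}(t)-U_{\om_n}\big(\cdot+n-L_n(t)\big)\big\|_w&\le C_0\|\zeta^n\|_w\,,\label{cont1}\\
|\om_{n+1}-\om_n|+|L_{n+1}(t)-L_n(t)|&\le C_0|\zeta^n|_0\,.\label{cont2}
\end{align}
By \eqref{smooth}, changing $\om_n$ and $L_n(t)$ slightly in \eqref{cont1} costs at most $C_0$ times the size of the change.

\begin{proof}[Proof of Main result~\ref{MR2}]
\step{Estimates} Theorem~\ref{ThmIter} gives $\|\zeta^n\|\le C_0\sqrt\eta$ and $|\zeta^n|_0\le\|\zeta^n\|_+\le C_0\eta e^{-an/2}$. By \eqref{cont2}, the affine functions $L_n$ converge to a limit $\om_\infty t+\tau_\infty$, and for $t\in I_n$ we have
\[
|\om_n-\om_\infty|+|L_n(t)-\om_\infty t-\tau_\infty|\le C_0\eta\sum_{k\ge n}(1+k-n)e^{-ak/2}\le C_0\eta e^{-an/2}\,.
\]
The case $n=0$, $t=0$ and the smoothness of $\om\mapsto U_\om$ give the bound for the parameters. The other two bounds follow from \eqref{cont1} with $w_j=1$ and $w_j=e^{aj}$. Since $t\le3(n+1)/\om_0$ on $I_n$, we can take $b_0=a\om_0/6$.

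\step{Uniqueness} Suppose that the weighted estimate holds for two pairs $(\om,\tau)$ and $(\tilde\om,\tilde\tau)$. We order them so that $\gamma(t):=(\om-\tilde\om)t+\tau-\tilde\tau\ge0$ for large $t$. Fix $x\in\R$ and evaluate both estimates at the sites and times with $j+\frac12-\om t-\tau=x$. This gives $R_{\tilde\om}(x+\gamma(t))\to R_\om(x)$ along these times. As the profiles are nonzero and decay at infinity, $\gamma$ must vanish identically.
\end{proof}

\begin{proof}[Proof of Main result~\ref{MR3}]
\step{Positive times} Theorem~\ref{ThmIter} gives $\|\zeta^n\|+|\om_n-\om_0|\le C_0\mu$, $|\zeta^n|_0\to0$, and $\om_n\to\om_\infty$. On $I_n$ we put $s:=(t-t_n)/(t_{n+1}-t_n)$, $\theta:=3s^2-2s^3$, and
\[
\om(t):=(1-\theta)\om_n+\theta\om_{n+1}\,,\qquad \tau(t):=(1-\theta)L_n(t)+\theta L_{n+1}(t)\,.
\]
These functions are $C^1$, and \eqref{cont2} shows that
\[
|\om(t)-\om_n|+|\tau(t)-L_n(t)|+|\dot\tau(t)-\om_n|\le C_0|\zeta^n|_0\qquad\text{on }I_n\,.
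\]
Together with \eqref{cont1}, this proves the uniform bound for $t\ge0$ and the convergence of $\om(t)$ and $\dot\tau(t)$.

Now choose $w_j^2=\psi(j+\frac35n)/\psi(\frac35n)$ in \eqref{cont1}. Then $\|\zeta^n\|_w^2\le C\calV_{-3n/5}(\zeta^n)\to0$, so the difference between $u(t)$ and $U_{\om_\infty}(\cdot-\tau(t))$ tends to zero in $\ell^2(j\ge\frac25n)$. Because $t_n/n\to1/\om_\infty$ and $\sigma/\om_\infty>\frac25$, this range contains all sites $j\ge\sigma t$ for $t\in I_n$ and large $n$.

\step{Negative times} The reflection $(r_j(t),v_j(t))\mapsto(r_{-j-1}(-t),v_{-j}(-t))$ preserves \eqref{FPU}. As the profiles are even, it maps the wave with parameters $(\om,\tau)$ to the wave with parameters $(\om,-\tau)$. The construction above thus also covers $t\le0$. Both halves have $\om(0)=\om_0$, $\dot\om(0)=0$, $\tau(0)=\tau_0$, and $\dot\tau(0)=\om_0$, so they join to $C^1$-functions on $\R$.
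\end{proof}

\appendix
\section{List of symbols}

\begin{tabular}{lll}
$p$, $z$ & velocity of the fast particle, rest of the chain & \eqref{coord}\\
$\Pi$, $T$, $\calS$, $F$ & collision map, return time, shift, defect & \S2.1\\
$\|\cdot\|_w$, $\|\cdot\|_+$, $\|\cdot\|_*$, $|\cdot|_y$ & weighted $\ell^2$-norms & \S2.1\\
$\Psi$, $A$, $B$ & $2\Phi/\Phi'$ and the almost conserved quantities & \S\ref{SecLin}\\
$Z$, $\Omega$, $h$ & fixed point, its speed, its energy & Theorem~\ref{ThmFix}\\
$x_\om$ & phase at which the even wave has $r_0=-\frac12$ & \S\ref{SecEx}\\
$\zeta$, $\calV_y$ & deviation from $Z$, its energy to the right of $y$ & \S\ref{SecStab}
\end{tabular}

\end{document}
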